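\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\lp{\epsilon_{\mathrm{LP}}}
\def\vs{v_{\bar{s}}}
\def\VL{V_{\mathrm{L}}}
\def\cE{\mathcal{E}}

\begin{document}

\title{Second sound and the density response function beyond two-fluid hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative weight $W_2/W_1$ of second and first sound in the compressibility sum rule of a unitary Fermi gas is commonly identified with the Landau--Placzek ratio $\lp=\bar c_p/\bar c_v-1$. This rests on two-fluid hydrodynamics, which fails near $T_c$ and when quasiparticles relax slowly. We derive bounds on $W_2/W_1$ from the conservation laws, without assuming local equilibrium. At any wave vector and temperature, the deviation from the Landau--Placzek law is bounded by the Kubo viscosity and thermal conductivity at one imaginary frequency. At long wavelengths, if the viscosity has no Drude weight, we obtain optimal upper and lower bounds in terms of the thermal Drude weight. When the latter also vanishes, as dynamic scaling predicts at $T_c$, the law is exact. Below $T_c$, the sum rules of the order parameter make Landau's spectrum extremal. If first sound is a sharp line, it is at least as fast as in two-fluid theory, and $W_2/W_1$ is at least the two-fluid value, which strictly exceeds $\lp$. Equality holds only for the two-fluid spectrum. The second viscosity $\zeta_3$ enters none of these long-wavelength bounds.
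\end{abstract}

\maketitle

\section{Introduction}

Second sound is mainly a wave of entropy~\cite{Landau}, and it appears in the density response $\chi_{nn}(q,\omega)$ because of thermal expansion. In a normal fluid, the weight of the entropy fluctuations relative to sound is the Landau--Placzek ratio $\lp=\gamma-1$, with $\gamma=\bar c_p/\bar c_v$~\cite{LP}. Hohenberg and Martin~\cite{HM} and Vinen~\cite{Vinen} found the corresponding weights $W_1$ and $W_2$ of first and second sound from the two-fluid equations. Hu, Taylor, Liu, Stringari and Griffin~\cite{Hu10} applied these to the unitary Fermi gas. They concluded that $W_2/W_1\simeq\lp$ throughout the superfluid phase, and that this is large enough to observe. Dissipation was added in \cite{Hu18}. Second sound has since been measured in elongated~\cite{Sidorenkov} and uniform~\cite{Li,Yan} gases, and the relation $W_2/W_1=\gamma-1$ is used in interpreting the data~\cite{Yan}.

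These calculations assume local equilibrium, with exactly four slow longitudinal variables. Experiments reach regimes where this is doubtful. Near $T_c$, second sound is overdamped~\cite{Yan} and the transport coefficients depend on frequency~\cite{Ferrell,HH,Chatto}. At weak coupling, the quasiparticle number relaxes ever more slowly as $T\to T_c$, so that the second viscosity $\zeta_3$ diverges~\cite{Taillat}. Its size at unitarity is unsettled~\cite{Yan}.

In this paper we determine what can be said about $W_2/W_1$ without hydrodynamics. Section~\ref{response} sets up the conservation laws. Section~\ref{finiteq} gives inequalities valid at every wave vector, and section~\ref{longwave} gives optimal bounds for $q\to0$. In section~\ref{minimum} we show that the two-fluid weight of second sound is the smallest one possible. Section~\ref{unitary} treats the unitary gas. The inputs to each result are listed in table~\ref{summary}.

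Our tools are standard. Moment inequalities go back to Chebyshev and Markov~\cite{Akhiezer}, and have been applied to helium at $T=0$~\cite{Dalfovo}. The link between Drude weights and long-wavelength correlations underlies Mazur's bound~\cite{Mazur} and hydrodynamic projection~\cite{Spohn,Doyon}. That approach gives the spectrum once all conserved quantities are known, whereas we leave them unspecified. Taylor and Randeria~\cite{TR} used the hydrodynamic sound contribution to the third frequency moment to obtain viscosity sum rules. We argue in the opposite direction. A relation between sound damping and a variance of velocities also appears in relativistic kinetic models~\cite{Gavassino}. To our knowledge, the bounds on the weights and the extremal property of Landau's spectrum are new.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Result & Equation & Input besides the conservation laws\\ \hline
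Error bound at finite $q$ & (\ref{finitebound}) & none\\ \hline
Two-sided bounds, $q\to0$ & (\ref{twosided}) & (H1), (H2)\\ \hline
Extremal property, $q\to0$ & (\ref{top}), (\ref{tail}) & (H1)--(H3)\\ \hline
Minimum of $W_2/W_1$ & (\ref{main}) & (H1)--(H3), sharp first sound\\ \hline
\end{tabular}
\caption{Summary of results. (H1) is the thermodynamic limit of the static susceptibilities. (H2) says that the viscous Drude weight is zero and the thermal one is finite. (H3) is the set of sum rules for the superfluid velocity.}
\label{summary}
\end{center}
\end{table}

\section{Density response function and conservation laws}
\label{response}

Consider a uniform Galilean-invariant fluid at temperature $T>0$, with mass density $\rho=mn$. We set $\hbar$, $k_B$ and the volume to unity. A bar denotes a quantity per unit mass. Let $P_k$ be the thermal probabilities and $\omega_{kl}$ the differences between eigenvalues of the grand-canonical Hamiltonian $K$. The Kubo scalar product is~\cite{Forster}
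\beq
(A,B)=\sum_{kl}\frac{P_l-P_k}{\omega_{kl}}A_{kl}^*B_{kl},
\eeq
with the weight read as $P_k/T$ when $\omega_{kl}=0$. All weights are positive. A function $F(\omega)$ acts on $A$ by multiplying $A_{kl}$ by $F(\omega_{kl})$. In an infinite system the sum becomes an integral over a positive matrix of spectral measures. Our arguments use only this positivity.

Take the wave vector along $z$. Let $\rho_q$ and $\cE_q$ be the Fourier components of the mass and energy densities. The heat density is $Q_q=\cE_q-\bar h\rho_q$, where $\bar h$ is the enthalpy. The conservation laws are
\beq
\omega\rho_q=qj_q,\qquad \omega j_q=q\Pi_q,\qquad \omega Q_q=qj^Q_q,
\label{cons}
\eeq
where $\Pi$ is the $zz$ component of the stress.

In thermodynamics, $\delta P=\vs^2\delta\rho+\phi\,\delta Q$. Here $\vs$ is the adiabatic sound velocity, $\phi=(\partial P/\partial\cE)_\rho$, and $\lp=\phi^2T\bar c_p/\vs^2$. The viscous stress is therefore defined as $\Pi'_q=\Pi_q-\vs^2\rho_q-\phi Q_q$. We introduce $\nu=\omega/\vs q$, $a=\nu^2$, and the scaled operators
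\beq
r=\frac{\vs\rho_q}{\sqrt\rho},\qquad
\sigma=-\frac{\phi Q_q}{\vs\sqrt\rho},\qquad
\tau=\frac{\Pi'_q}{\vs\sqrt\rho},\qquad
J=\nu r,\qquad I=\nu\sigma .
\eeq
Thus $J$ is the mass current and $I$ is the heat current. The first two equations in (\ref{cons}) combine into the exact identity
\beq
(a-1)\,r=\tau-\sigma .
\label{key}
\eeq
We require only that $(r,r)$ and $(\sigma,\sigma)$ be finite. For zero-range interactions $\tau$ has infinite norm, but it will always appear with a convergence factor.

The density spectrum is described by a positive measure $\mu$ on $a\geq0$:
\beq
\int F\,d\mu=(r,F(a)\,r)=-\frac{2m\vs^2}{\pi n}\int_0^\infty\frac{d\omega}{\omega}\,F(a)\,\mathrm{Im}\chi_{nn}(q,\omega).
\eeq
Its total mass is $\gamma_q=m\vs^2|\chi_{nn}(q,0)|/n$. The $f$-sum rule states that $a\,d\mu$ is a probability measure. We write averages over it as
\beq
\la F\ra=\int aF\,d\mu=(J,FJ).
\eeq

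To define the weights without assuming that there are peaks, we cut the spectrum at $\omega=\sqrt\lambda\,\vs q$, with any $0<\lambda<1$:
\beq
\vs^2W_1\equiv w_1=\int_{a>\lambda}d\mu,\qquad
\vs^2W_2=\int_{a\leq\lambda}d\mu,\qquad
1+\frac{W_2}{W_1}=\frac{\gamma_q}{w_1}.
\label{weights}
\eeq
The corresponding parts of the $f$-sum rule are $Z_1$ and $Z_2=1-Z_1$. When the cut separates two sound lines, these are the weights used in \cite{Hu10}. In general, $W_2$ includes any central peak. The Landau--Placzek law is the statement $w_1=1$.

For comparison, we recall the nondissipative two-fluid result~\cite{HM,Vinen,Hu10}. Define
\beq
x=\frac{T\bar s^2\rho_s}{\bar c_p\vs^2\rho_n},\qquad
\theta=\frac{\phi T\bar s}{\vs^2},\qquad
\VL=\lp x=\theta^2\frac{\rho_s}{\rho_n}.
\label{VL}
\eeq
Landau's spectrum $\mu_{\rm L}$ consists of two lines at $a_-<1<a_+$, with weights $w_\pm$ given by
\beq
a_++a_-=1+\gamma x,\qquad a_+a_-=x,\qquad a_\pm w_\pm=\frac{|1-a_\mp|}{a_+-a_-}.
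\label{Landau}
\eeq
Since $(a_+-1)(1-a_-)=\VL$, its moments are
\beq
\int a^k d\mu_{\rm L}=\gamma,\ 1,\ 1,\ 1+\VL\qquad(k=0,1,2,3).
\label{Lmoments}
\eeq
The two-point distribution $\mu_{\rm L}/\gamma$ thus has mean $1/\gamma$ and variance $\lp/\gamma^2$. It follows that $\gamma a_-<1$ and
\beq
\frac{w_-}{w_+}=\frac{\lp}{(1-\gamma a_-)^2},
\label{Vinen}
\eeq
which is a form of Vinen's formula.

\section{Spectral weights at finite wave vector}
\label{finiteq}

At the imaginary frequency $i\Omega$, the Kubo viscosity and thermal conductivity are
\beq
\eta_L(q,\Omega)=\Big(\Pi'_q,\frac{\Omega}{\Omega^2+\omega^2}\Pi'_q\Big),\qquad
\kappa(q,\Omega)=\frac1T\Big(j^Q_q,\frac{\Omega}{\Omega^2+\omega^2}j^Q_q\Big).
\eeq
For $q\to0$ these are the usual frequency-dependent coefficients, with $\eta_L=\frac43\eta+\zeta_2$. In a superfluid, $\kappa$ includes the heat carried by counterflow. Put $\alpha=(\vs q/\Omega)^2$ and $f=1/(1+\alpha a)$, and define
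\beq
G=(\tau,f\tau)=\frac{\Omega\,\eta_L}{\rho\vs^2},\qquad
V=(I,fI)=\frac{\lp\,\Omega\,\kappa}{\rho\bar c_p\vs^2}.
\eeq
Both are nondecreasing in $\Omega$, because $f$ is.

We measure the distance from the adiabatic sound frequency by the bounded variable $t=f\,(a-1)$. By (\ref{key}),
\[
\la t^2\ra=\big(\tau-\sigma,\;af^2(\tau-\sigma)\big).
\]
For each matrix element, the Schwarz inequality gives
\[
a|\tau-\sigma|^2\leq(1+\alpha a)\big(a|\sigma|^2+|\tau|^2/\alpha\big).
\]
Multiplying by $f^2$ and summing, we obtain
\beq
\la t^2\ra\leq V+G/\alpha .
\label{second}
\eeq

For the mean we use $(1+\alpha)af=1+t$. Together with (\ref{key}) and the $f$-sum rule, this gives $(1+\alpha)\la t\ra=1-\gamma_q+(\tau-\sigma,f(\tau-\sigma))$. Since $(\sigma,f\sigma)=(\sigma,\sigma)-\alpha V$, we find
\beq
(1+\alpha)\la t\ra=G-\alpha V+R,\qquad
R=1+(\sigma,\sigma)-\gamma_q-2C,
\label{first}
\eeq
where $C=\mathrm{Re}(\sigma,f\tau)$ satisfies $C^2\leq(\sigma,\sigma)G$.

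Now choose $\Omega=\vs q$, so that $\alpha=1$. Equation~(\ref{second}) becomes
\beq
\bigg\la\Big(\frac{\omega^2-\vs^2q^2}{\omega^2+\vs^2q^2}\Big)^2\bigg\ra\leq\Delta,\qquad
\Delta=G+V=\frac{q}{\rho\vs}\Big[\eta_L+\kappa\Big(\frac1{\bar c_v}-\frac1{\bar c_p}\Big)\Big].
\label{SK}
\eeq
The bracket is the Stokes--Kirchhoff combination that sets the hydrodynamic damping of sound. Here it bounds the spread of the exact spectrum, at any $q$ and any collision rate.

To reach the weights, note that $w_1=\la a^{-1}\mathbf 1_{a>\lambda}\ra$. For $\alpha=1$, direct substitution gives
\beq
a^{-1}\mathbf 1_{a>\lambda}-1+2t=
\begin{cases}
(1+1/a)\,t^2, & a>\lambda,\\
-\big[4/(1-a)^2-1\big]\,t^2, & a\leq\lambda .
\end{cases}
\eeq
The magnitude of each coefficient is largest at the cut. Averaging, we find
\beq
-\Big[\frac{4}{(1-\lambda)^2}-1\Big]\Delta\;\leq\;
\frac{\gamma_q}{1+W_2/W_1}-1+2\la t\ra\;\leq\;\Big(1+\frac1\lambda\Big)\Delta .
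\label{finitebound}
\eeq
Here $2\la t\ra=G-V+R$, and $|\la t\ra|\leq\sqrt\Delta$ in all cases.

Equation~(\ref{finitebound}) involves no approximation. It shows that $W_2/W_1$ approaches $\gamma_q-1$ whenever $\Delta$ is small, with an error of order $\sqrt\Delta$ at most for given $\gamma_q$. The slow part of the spectrum may be a doublet, a diffusion peak or a critical continuum. The error is of order $\Delta$ when $R$ is.

\section{Spectral weights in the long-wavelength limit}
\label{longwave}

The viscous and thermal Drude weights are
\beq
G_0=\lim_{\Omega\to0}\limsup_{q\to0}G,\qquad
V_0=\lim_{\Omega\to0}\limsup_{q\to0}V .
\eeq
Because $q\to0$ is taken first, these are properties of the ordinary transport coefficients. Each measures a term proportional to $\delta(\omega)$ in the corresponding spectral function. We make two assumptions.
\begin{itemize}
\item[(H1)] The static susceptibilities tend to their thermodynamic values: $\gamma_q\to\gamma$ and $(\sigma,\sigma)\to\lp$, with $0<\lp<\infty$.
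\item[(H2)] $G_0=0$ and $V_0<\infty$.
\end{itemize}
The first is the compressibility sum rule and its analogue for the specific heat. The condition $G_0=0$ says that the fluid does not sustain a viscous stress forever. It allows the dc viscosity to diverge, as long as it does so more slowly than $1/\Omega$.

The measures $\mu$ have bounded mass and unit first moment, so they have weak limit points as $q\to0$. From now on $\mu$ denotes any such limit, and $W_i$, $Z_i$ are its weights. Its mass is $\gamma$. Along a subsequence, $a\,d\mu$ also converges on $[0,\infty]$, possibly with some mass $p_\infty$ at infinity.

Fix $\alpha$, so that $\Omega\to0$ in proportion to $q$. For any fixed $\Omega_*>0$ we eventually have $\Omega<\Omega_*$. Monotonicity in $\Omega$ then gives $\limsup G\leq G_0=0$ and $\limsup V\leq V_0$. This step is what allows the two limits to be interchanged. By (H1) and $C^2\leq(\sigma,\sigma)G$, we also have $R\to0$. Since $t$ is continuous on $[0,\infty]$, (\ref{second}) and (\ref{first}) yield
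\beq
\la t^2\ra\leq V_0,\qquad |\la t\ra|\leq\alpha V_0
\eeq
in the limit, for every $\alpha>0$.

As $t(\infty)=1/\alpha$, we get $p_\infty\leq\alpha^2V_0$, and so $p_\infty=0$. When $\alpha\to0$, $t^2$ increases to $(a-1)^2$. Monotone and dominated convergence then give
\beq
\int a^kd\mu=\gamma,\ 1,\ 1,\ 1+\Sigma\quad(k=0,1,2,3),\qquad
\Sigma\equiv\la(a-1)^2\ra\leq V_0 .
\label{moments}
\eeq
The first three moments are those of Landau's spectrum, whatever other slow variables exist.

We now bound $w_1$. Put $b=1+V_0/(1-\lambda)$, and let $a_1$ and $a_2$ be the means of $a\,d\mu$ above and below the cut. If $Z_2>0$, the variance between the two bands is $(a_1-1)(1-a_2)$, which cannot exceed $V_0$. Since $a_2\leq\lambda$,
\[
a_1\leq b,\qquad \frac{Z_2}{Z_1}=\frac{a_1-1}{1-a_2}\leq\frac{V_0}{(1-\lambda)^2}.
\]
These inequalities also hold if $Z_2=0$, when $a_1=1$. Convexity of $1/a$ gives $w_1\geq Z_1/a_1$, and so a lower bound on $w_1$.

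For an upper bound, consider
\beq
F(a)=\frac1a\Big[1+\frac{(a-\lambda)(a-b)^2}{\lambda b^2}\Big]
=\frac{a^2-(\lambda+2b)a+b^2+2\lambda b}{\lambda b^2}.
\eeq
The first form shows that $F\geq1/a$ above the cut and $F\geq0$ below it. In the second form we use $\la a\ra=1$ and $\la a^2\ra\leq1+V_0$. This gives $w_1\leq\la F\ra\leq(b+\lambda-1)/\lambda b$. In terms of the weight ratio, the two bounds read
\beq
\frac{\lambda(1-\lambda+V_0)}{\lambda(1-\lambda)+V_0}\;\leq\;
\frac{1+W_2/W_1}{1+\lp}\;\leq\;
\Big(1+\frac{V_0}{1-\lambda}\Big)\Big(1+\frac{V_0}{(1-\lambda)^2}\Big).
\label{twosided}
\eeq

If $V_0=0$, then $W_2/W_1=\lp$ exactly, for every cut. In a superfluid whose only undamped heat current is the counterflow, $V_0=\VL$. Appendix~\ref{twofluid} shows that neither bound in (\ref{twosided}) can then be improved, for any cut $\lambda\geq a_-$. It also shows that the condition $G_0=0$ cannot be dropped.

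\section{Minimum weight of second sound}
\label{minimum}

So far we have not used superfluidity. For $0<\rho_s<\rho$, it enters through the longitudinal superfluid velocity $\hat v_q$. With $Y=\sqrt\rho\,\hat v_q$, we use the following standard sum rules, which are discussed in appendix~\ref{sumrules}.
\begin{itemize}
\item[(H3)] As $q\to0$, $(Y,Y)\to\rho/\rho_s$, $(J,Y)\to1$ and $(I,Y)\to\theta$, while $(Y,aY)$ stays bounded.
\end{itemize}
These are equilibrium properties. We assume no equation of motion for $\hat v_q$.

The overlap of $I$ with $Y$ is the familiar reason why a superfluid carries heat without dissipation~\cite{HM}. We show that it also forces a minimum spread on the \emph{density} spectrum. For real $c$, let $\xi=f\,(1-a+c)J$. Multiplying (\ref{key}) by $\nu$ gives $(1-a)J=I-\nu\tau$. With $1-f=\alpha af$, we have
\beq
(\xi,Y)=(I+cJ,Y)-(I+cJ,\alpha afY)-(f\nu\tau,Y).
\eeq
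Because $\alpha af\leq1$, the Schwarz inequality bounds the last two terms in magnitude by
\beq
(\sqrt V+|c|)\sqrt{\alpha\,(Y,aY)}\qquad\text{and}\qquad\sqrt{G\,(Y,Y)/\alpha},
\eeq
respectively. Both vanish if we take $q\to0$ and then $\alpha\to0$. Thus $(\xi,Y)\to\theta+c$.

On the other hand, $(\xi,\xi)=\la f^2(1-a+c)^2\ra$ is the average of a bounded continuous function. By (\ref{moments}), its limit as $q\to0$ is at most $\Sigma+c^2$. The Schwarz inequality for $\xi$ and $Y$ therefore gives $(\theta+c)^2\leq(\Sigma+c^2)\rho/\rho_s$. Choosing $c=\theta\rho_s/\rho_n$, we arrive at
\beq
\VL\;\leq\;\Sigma\;\leq\;V_0 .
\label{sandwich}
\eeq
Since $\VL>0$, a single sound line cannot exhaust the $f$-sum rule. The density response must contain at least two distinct nonzero velocities.

We can now compare $\mu$ with $\mu_{\rm L}$. By (\ref{Lmoments}), (\ref{moments}) and (\ref{sandwich}), they agree on all quadratic polynomials, and the third moment of $\mu$ is at least that of $\mu_{\rm L}$. Let $a_{\max}$ be the upper end of the support of $\mu$. If it is finite, then
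\beq
0\leq\int(a_{\max}-a)(a-a_-)^2d\mu\leq w_+(a_{\max}-a_+)(a_+-a_-)^2 ,
\eeq
because the coefficient of $a^3$ is negative. Hence, in all cases,
\beq
a_{\max}\geq a_+ .
\label{top}
\eeq

Next, agreement on quadratics gives
\beq
\int(a-a_-)^2d\mu=w_+(a_+-a_-)^2 .
\label{quad}
\eeq
For $a\geq a_+$, both $(a-a_-)^2$ and $(a-a_-)^2/a$ are strictly increasing. Keeping only this range in (\ref{quad}), we obtain
\beq
\int_{a\geq a_+}d\mu\leq w_+,\qquad\int_{a\geq a_+}a\,d\mu\leq a_+w_+ .
\label{tail}
\eeq
Equality in either relation requires $\mu$ to be supported on $\{a_-,a_+\}$, and then $\mu=\mu_{\rm L}$. Thus the spectrum always reaches Landau's first sound velocity, but it never has more than Landau's weight at or above that velocity.

Suppose that first sound is sharp, meaning that above the cut $\mu$ is a single line. This line lies at $a_{\max}$, so (\ref{top}) and (\ref{tail}) apply to it. Using (\ref{Landau}) and (\ref{Vinen}), we reach our main result:
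\beq
\frac{W_2}{W_1}\;\geq\;\frac{\lp}{(1-\gamma a_-)^2}\;>\;\lp(1+\gamma x)^2,
\qquad
\frac{Z_2}{Z_1}\;\geq\;\frac{\VL}{(1-a_-)^2}.
\label{main}
\eeq
The strict inequality follows from $a_-=x/a_+>x/(1+\gamma x)$. Each of the other two is an equality only for the two-fluid spectrum.

Any departure from two-fluid behaviour that is compatible with these hypotheses therefore \emph{increases} the slow weight. The bound on $Z_2$ guarantees that some of it lies at nonzero velocity. The expression $\lp(1+\gamma x)^2$, which arises in \cite{Hu10} from an expansion in small $x$, is a lower bound for all $x$. No step required $\lp$ or $x$ to be small, so the results also cover weakly interacting Bose gases.

\section{The unitary Fermi gas}
\label{unitary}

At unitarity, scale invariance gives $\phi=2/3$ and $\vs^2=2\bar h/3$, so that $\Pi'_q=\Pi_q-2\cE_q/3$. At $q=0$ this is the traceless stress, and the bulk viscosity vanishes at all frequencies~\cite{Son,TR}. The condition $G_0=0$ then concerns the shear viscosity alone. In terms of the total entropy $S$ and energy $E$,
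\beq
\VL=\frac{\rho_s}{\rho_n}\Big(\frac{3TS}{5E}\Big)^2,\qquad
\frac{\rho_s}{\rho_n}\leq\Big(\frac{5E}{3TS}\Big)^2\Sigma .
\eeq
The second relation is (\ref{sandwich}). It bounds the superfluid fraction by the variance of the limiting density spectrum, without using the specific heat.

At $T_c$ the specific heat is finite, since its critical exponent is negative~\cite{Campostrini}. Dynamic scaling predicts $\kappa\propto\Omega^{-1/3}$~\cite{Ferrell,HH}. We do not derive this behaviour, and we need much less, since any divergence slower than $1/\Omega$ gives $V_0=0$. Under that condition, (H1) and $G_0=0$, the relation $W_2/W_1=\lp$ is exact for $q\to0$ at $T_c$ itself, where there is no hydrodynamic regime. The approach of $\gamma_q$ to $\gamma$ is slow there, so $\gamma_q$ should be used at finite $q$, as in (\ref{finitebound}).

Below $T_c$, (\ref{main}) shows that with sharp first sound $W_2/W_1$ never equals $\lp$. As $T\to0$, phonon thermodynamics gives $\gamma\to1$ and $x\to1/3$~\cite{Hu10}. Then $a_-\to1/3$, and
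\beq
\liminf_{T\to0}\frac{W_2}{\lp W_1}\geq\frac94 ,
\eeq
where $q\to0$ is taken first. Although $\lp$ is tiny here, it underestimates the weight by more than a factor of two.

At intermediate temperatures the bounds are close together. As an illustration, take $\lp=0.2$, $x=0.05$ and $V_0=\VL$, with sharp first sound and all other weight below $\lambda=0.1$. Equations~(\ref{twosided}) and (\ref{main}) then give $0.226<W_2/W_1<0.229$, however the slow weight is distributed.

To see the size of the finite-$q$ error, we evaluate (\ref{finitebound}) for the dissipative two-fluid equations in appendix~\ref{twofluid}. Let $\kappa_0$ be the dissipative thermal conductivity, and define
\beq
\Delta_0=\VL+\frac{q}{\rho\vs}\Big[\frac43\eta+\zeta_2+\kappa_0\Big(\frac1{\bar c_v}-\frac1{\bar c_p}\Big)\Big],
\label{Delta0}
\eeq
with $\zeta_2=0$ at unitarity. For $\Delta_0\leq1/2$ we find $\Delta\leq\Delta_0$ and $|R|\leq3\Delta_0/2$. With the cut at half the sound frequency, $\lambda=1/4$, this gives
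\beq
\Big|\frac{1+\lp}{1+W_2/W_1}-1\Big|\leq9\Delta_0 .
\label{nine}
\eeq
This holds for any value of $\zeta_3$, including values that overdamp second sound. The constant is a worst-case one. With diffusivities of order $\hbar/m$ and $q\sim0.01k_F$~\cite{Yan}, (\ref{nine}) is not yet numerically tight. It shows that the error is linear in $\VL$ and $q$, uniformly in $\zeta_3$.

\section{Conclusions}

We have shown that the weight of second sound in the density response is largely fixed by conservation laws and equilibrium sum rules. At finite $q$, the deviation from the Landau--Placzek law obeys the exact bound (\ref{finitebound}). At long wavelengths, the optimal bounds (\ref{twosided}) depend only on $\lp$, the thermal Drude weight and the position of the cut. Below $T_c$, the two-fluid formula used in \cite{Hu10} becomes the variational bound (\ref{main}), which no other spectrum attains.

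The long-wavelength results rest on (H1)--(H3). We have not derived these from the Hamiltonian of the unitary gas, but they are much weaker than local equilibrium. They permit critical fluctuations, slow quasiparticle relaxation and further conserved densities. Since $\lp$, $\rho_s$ and the weights can be determined separately, an excess over (\ref{Vinen}) that persists at small $q$ would signal a slow variable missing from Landau's equations.

\appendix

\section{Sum rules for the superfluid velocity}
\label{sumrules}

We work in an infinite system with broken gauge symmetry~\cite{HM,Forster}. Let $\hat\Psi$ be the order-parameter field, averaged over a fixed microscopic region, with real mean $\Psi_0\neq0$. It removes a mass $M$, equal to $m$ for bosons and $2m$ for fermion pairs. Define $\varphi=(\hat\Psi-\hat\Psi^\dagger)/2i\Psi_0$. With $A_q=\int e^{iqz}A\,d^3r$, the superfluid velocity is $\hat v_q=-iq\varphi_q/M$.

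Josephson's relation~\cite{Josephson,HM} states that $q^2(\varphi_q,\varphi_q)\to M^2/\rho_s$. This is the first statement in (H3).

The next two follow from the identity $(\omega A,B)=\la[A^\dagger,B]\ra_{\rm eq}$. Since $\la[\rho_q^\dagger,\varphi_q]\ra_{\rm eq}\to iM$, the continuity equation gives $(j_q,\hat v_q)\to1$. Let $\bar g=\bar h-T\bar s$ be the chemical potential. Then $K_q=\cE_q-\bar g\rho_q$ is the density of $K$, and stationarity gives $\la[K_q^\dagger,\varphi_q]\ra_{\rm eq}\to\la[K,\varphi]\ra_{\rm eq}=0$. As $Q_q=K_q-T\bar s\rho_q$, it follows that $(j^Q_q,\hat v_q)\to-T\bar s$. In scaled variables, these are $(J,Y)\to1$ and $(I,Y)\to\theta$.

Finally,
\beq
(Y,aY)=\frac{\rho}{M^2\vs^2}\big\la[\varphi_q^\dagger,[K,\varphi_q]]\big\ra_{\rm eq}.
\eeq
The last statement in (H3) is thus the usual finiteness of the double commutator of a local field.

\section{Two-fluid equations with dissipation and relaxation}
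\label{twofluid}

Measure time in units of $1/\vs q$, and consider a standing wave. Let $p=r-\sigma$ be the pressure amplitude and $\vartheta=\sigma/\lp-p=-\sqrt\rho\,\vs\delta T/\phi T$. The counterflow amplitude is $U=\sqrt{\rho_s\rho_n/\rho}\,(v_s-v_n)$. We take $\phi>0$; otherwise the sign of $U$ is reversed. The linearized dissipative two-fluid equations~\cite{Khalatnikov} become
\begin{gather}
\dot p=I-J,\qquad \dot\sigma=-I,\qquad \dot J=p+\tau,\qquad
\dot U=\sqrt{\VL}\,\vartheta-\Gamma_{12}J-\Gamma_{22}U,\nonumber\\
I=\sqrt{\VL}\,U+k_0\vartheta,\qquad \tau=-\Gamma_{11}J-\Gamma_{12}U .
\label{eom}
\end{gather}
Here $k_0=\lp q\kappa_0/\rho\bar c_p\vs$ and $\Gamma_{11}=q(\frac43\eta+\zeta_2)/\rho\vs$. The symmetric matrix $\Gamma_{ij}$ is positive semidefinite, and $\zeta_3$ enters only $\Gamma_{22}$. The variables $p$, $\sigma/\sqrt{\lp}$, $J$ and $U$ are orthonormal. The equations are passive, so their correlation functions have a positive spectral matrix and section~\ref{finiteq} applies.

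We first prove optimality. Set $k_0=\Gamma_{ij}=0$, and add a term $-\beta\int_0^tU\,dt'$ to $\dot U$, with $\beta\geq0$. This describes an internal variable, such as the quasiparticle number, that is too slow to relax within a period. The model is conservative and has $G_0=0$ and $V_0=\VL$. It satisfies (H3) with $Y=J+\sqrt{\rho_n/\rho_s}\,U$. Eliminating $p$ and $\sigma$ gives
\beq
\ddot J=-J+\sqrt{\VL}\,U,\qquad \ddot U=\sqrt{\VL}\,J-(\gamma x+\beta)U .
\eeq
The measure $a\,d\mu$ is the spectrum of $J$. It has two lines, with mean $1$ and variance $\VL$. The rest of $\mu$ is a central peak.

As $\beta$ goes from $0$ to $\infty$, the lower line moves continuously from $a_-$ to $1$. When it lies at $\lambda$, the upper line lies at $b$ and $Z_2/Z_1=\VL/(1-\lambda)^2$. The upper bound in (\ref{twosided}) is then attained. When it lies just above $\lambda$, both lines count in $w_1$, which tends to $(b+\lambda-1)/\lambda b$. This gives the lower bound. The choice $\beta=0$ attains (\ref{main}).

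In contrast, take $I=0$ and a frozen stress $\tau=-G_0\int_0^tJ\,dt'$. There is then one sound line, at $a=1+G_0$, and $1+W_2/W_1=\gamma(1+G_0)$. This violates (\ref{twosided}), so $G_0=0$ is needed.

We now return to (\ref{eom}) and derive (\ref{nine}). Take the Laplace transform at unit frequency, with $J=U=0$ initially. Eliminating $U$ gives
\beq
I=k\vartheta+yJ,\qquad \tau=y\vartheta-gJ,
\eeq
where $g=\Gamma_{11}-e$ and
\beq
k=k_0+\frac{\VL}{1+\Gamma_{22}},\qquad
y=-\frac{\sqrt{\VL}\,\Gamma_{12}}{1+\Gamma_{22}},\qquad
e=\frac{\Gamma_{12}^2}{1+\Gamma_{22}} .
\eeq
Positivity implies $0\leq e\leq\Gamma_{11}$ and $y^2\leq ke$. For initial values $p_0$ and $\vartheta_0=1$, the remaining equations are
\beq
2J=p_0+I+\tau,\qquad \vartheta=1+J-\ell I,\qquad \ell=\gamma/\lp>1 .
\eeq

Relaxation from the state conjugate to an operator $B$ gives the transforms $(A,fB)$ for $A=p,\sigma,\tau$. The choice $B=\sigma$ has $p_0=0$, and yields $V=I$ and $C=\tau$. The choice $B=\sigma-2r$ has $p_0=-2$, and yields $G=\tau$, because $f\tau=r+f(\sigma-2r)$ and $(\tau,r)=0$. Solving the two linear systems, with $\delta=kg+y^2$, we find
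\beq
V=\frac{k+\delta/2}{D},\qquad G=\frac{g+(\ell-\frac12)\delta}{D},\qquad C=\frac{y-\delta/2}{D},
\eeq
where $D=1+(\ell-\frac12)k+g/2-y+\ell\delta/2$.

Let $\Lambda=k+\Gamma_{11}$, so that $\Lambda\leq\Delta_0\leq1/2$. Then $|y|\leq\Lambda/2$, $\delta\leq k\Gamma_{11}\leq\Lambda/8$ and $D\geq3/4$. Hence $|R|=2|C|\leq3\Lambda/2$. Using also $\Lambda|y|\leq(e+k\Lambda^2)/2$, we obtain
\begin{align}
D(\Lambda-V-G)&\geq e+(\ell-\tfrac12)k^2-\tfrac12ke+\tfrac12\Gamma_{11}g-\Lambda|y|\nonumber\\
&\geq\tfrac12\big[e(1-k)+k^2+\Gamma_{11}g-k\Lambda^2\big]\nonumber\\
&\geq\tfrac12\big[k^2+\Gamma_{11}^2-k\Lambda^2\big]\geq0 .
\end{align}
The last line uses $1-k\geq\Gamma_{11}$, $k^2+\Gamma_{11}^2\geq\Lambda^2/2$ and $k\leq1/2$. Thus $\Delta\leq\Delta_0$ and $|2\la t\ra|\leq5\Delta_0/2$. For $\lambda=1/4$, the larger constant in (\ref{finitebound}) is $55/9$. Since $55/9+5/2<9$, (\ref{nine}) follows.

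\end{document}
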